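\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\kv}{\boldsymbol{k}}
\newcommand{\Sv}{\boldsymbol{S}}
\newcommand{\eps}{\epsilon}
\newcommand{\Maj}{\mathrm{Maj}}

\title{From Offline Approximation to Online Learning\\ in Bayesian Persuasion and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online Bayesian persuasion, a sender repeatedly designs signals for receivers of unknown types. The offline problem is already hard, so efficient learning has to build on approximation algorithms. For arbitrary rewards, the known ways of turning an $\alpha$-approximation algorithm into a no-$\alpha$-regret algorithm pay for the number of distinct feedbacks, which can be exponential in the number of receivers. We give a black-box reduction that pays only for how much the \emph{distribution} of the feedback varies. It applies to every full-information problem with bounded rewards and to every approximation algorithm. It runs in polynomial time and has $\alpha$-regret $\widetilde O(T^{4/5}(D\log N)^{1/5})$. Here $N$ is the number of decisions, and $D\le 1/\sigma$ for every adaptive $\sigma$-smooth adversary, whose base measure need not be known. As a consequence, offline approximability and online learnability of persuasion coincide against such adversaries, for every class of monotone sender's utilities. We also prove that efficient black-box reductions must incur $\alpha$-regret $\Omega(T^{3/4}(D\log N)^{1/4})$, so the $\sqrt T$ rates known for exact optimization are out of reach. The exponent $3/4$ is tight for oracles that accept signed weights.
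\end{abstract}

\section{Introduction}

In Bayesian persuasion \cite{KG}, a sender observes a random state of nature and commits to a policy for disclosing it, in order to steer the actions of self-interested receivers. A good policy depends on the receivers' preferences, which the sender rarely knows. Online persuasion \cite{CCMG} lets her learn them: at each of $T$ iterations she commits to a signaling scheme and then observes the receivers' types.

Castiglioni, Marchesi, Celli, and Gatti \cite{CMCG} study this problem with many receivers and relate it to its offline version, in which the type profile is drawn from a known distribution. They show that offline hardness carries over to the online problem. In the other direction, they develop a general gradient descent scheme that works with approximate oracles. For submodular utilities it has $(1-1/\mathrm e)$-regret $O(\sqrt T\,|E^T|)$, where $E^T$ is the set of observed type profiles. This is useful when few profiles occur. With many receivers, however, profiles typically never repeat, and then the bound is vacuous even for a population that never changes.

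Behind this limitation is a basic question: \emph{when does an offline approximation algorithm yield an online algorithm with the same ratio?} It always does for linear rewards in low dimension \cite{KKL}. For arbitrary rewards and worst-case sequences, even exact optimization is not enough \cite{HK}. The standard way around this barrier is to assume a smooth adversary, but the efficient algorithms for that model rely on essentially exact optimization \cite{BDGR,HHSY,VBRS}. They therefore do not apply to problems that, like persuasion, can only be approximated within a constant factor. We show that an arbitrary approximation algorithm suffices, with no loss in the ratio.

\subsection{Original Contributions}

Let $\rho^t$ be the distribution from which the adversary draws the feedback at iteration $t$. We measure the difficulty of a run by the \emph{effective number of feedbacks} $D=\sum_e\max_t\rho^t(e)$. It equals $|E^T|$ for a deterministic sequence, equals $1$ for an i.i.d.\ sequence, and is at most $1/\sigma$ for a $\sigma$-smooth adversary.

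In Section~\ref{sec:hard}, we prove a negative result. For every $\alpha<1$, an efficient learner that uses an $\alpha$-approximation algorithm as a black box can be forced to have $\alpha$-regret $\Omega(T^{3/4}(D\log N)^{1/4})$. Thus a polynomial dependence on $D$ is necessary, and $\sqrt T$ regret is impossible even for $D=2$.

In Section~\ref{sec:scheme}, we introduce our online scheme. It keeps a set of \emph{open} past iterations, and it always plays a mixture of decisions that would have done strictly better than it actually did on every one of them. When it finds no such mixture, it obtains a certificate that a weighted group of open iterations carries little $\alpha$-regret, and it removes that group. The main probabilistic step shows that few iterations can be open at once. Section~\ref{sec:oracle} implements the required subroutine from any approximation algorithm.

Section~\ref{sec:main} contains our main result, Theorem~\ref{thm:main}: a polynomial-time reduction with $\alpha$-regret
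\[
O\Big(\min\Big\{T^{4/5}(D\log N\log T)^{1/5},\ \sqrt{|E^T|\,T}\Big\}\Big),
\]
which needs no knowledge of $D$ or of the adversary's distributions. We deduce an equivalence between offline and online persuasion. Finally, we show that the optimal exponent is exactly $3/4$ when the oracle accepts signed weights. For general approximation oracles, the gap between $3/4$ and $4/5$ remains open.

Proofs not given in the main text are in the Appendix.

\subsection{Related Works}

The closest work on persuasion is \cite{CMCG}. Bernasconi et al.\ \cite{BCCMTG} later improve the rates under partial feedback and give efficient algorithms when receivers report their types. We keep the full-information feedback of \cite{CMCG} and use no structure of the sender's utility beyond monotonicity.

Reductions from online learning to optimization go back to Kalai and Vempala \cite{KV}. Arbitrary approximation oracles are handled in \cite{KKL,Garber,HHLL} for linear rewards, with regret that depends on the geometry of the linear representation. An arbitrary reward is linear only in a space with one coordinate per feedback, which is the space used in \cite{CMCG}. Other results for nonlinear rewards need offline algorithms of a special form, such as greedy \cite{NGWSB}, or relaxation-based or maximal-in-range \cite{Dudik}.

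Smooth adversaries are studied in \cite{RST,HRS}, and oracle-efficient algorithms for a known base measure are given in \cite{BDGR,HHSY}. For an unknown base measure, Block et al.\ \cite{BRS} treat well-specified labels, and Blanchard \cite{Blanchard} gives an inefficient agnostic learner. Very recently, Voitovych et al.\ \cite{VBRS} obtained oracle-efficient regret $\widetilde O(\mathrm{VC}\cdot\sqrt{T/\sigma})$ for classification; see also \cite{BH} for i.i.d.\ covariates. These efficient algorithms optimize over the comparator class exactly, or up to a small additive error. We know of no earlier result for smooth adversaries that allows an arbitrary multiplicative approximation.

Several of our tools have precedents. Section~\ref{sec:oracle} is the usual multiplicative-weights argument \cite{FS}, and using an approximation algorithm to either dominate or separate a point appears in \cite{CV,Garber,HHLL}. The quantity $D$ is a Shtarkov sum \cite{Shtarkov}, called coverability in \cite{XFBJK}. Our ladders resemble the threshold patterns of \cite{AADDF}. Theorem~\ref{thm:ladder} plays a role similar to that of the surprise lemmas in \cite{BRS,Blanchard}, but it has to hold for every subset of iterations chosen in hindsight.

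\section{Preliminaries}\label{sec:prelim}

\paragraph{Bayesian Persuasion}
We use the model of \cite{CMCG}. There are $d$ states $\theta$ with prior $\mu$, and $n$ receivers with actions $a_0,a_1$. Each receiver has at most $m$ types, where $m$ is fixed. In state $\theta$, receiver $i$ of type $k$ gains $u^{i,k}_\theta$ by playing $a_1$ instead of $a_0$. The sender obtains $f_\theta(A)\in[0,1]$ when the receivers in $A$ play $a_1$, where $f_\theta$ is monotone and can be evaluated efficiently. A direct signal $S_i$ is the set of types of receiver $i$ that are told to play $a_1$. As shown in \cite{CMCG}, the sender can restrict attention to the polytope $\Phi$ of tuples $\phi=(\phi_\theta)_\theta$ of distributions over signal profiles $\Sv$ such that
\begin{equation}\label{eq:pers}
\sum_\theta\mu_\theta\sum_{\Sv:\,S_i=S}\phi_\theta(\Sv)\,u^{i,k}_\theta\ge0\qquad\text{for all } i,\ S,\text{ and } k\in S .
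\end{equation}
Her utility against the type profile $\kv$ is $f(\phi,\kv)=\sum_\theta\mu_\theta\sum_{\Sv}\phi_\theta(\Sv)f_\theta(\{i:k_i\in S_i\})$, which is linear in $\phi$. Schemes are represented by their nonzero entries.

\paragraph{General Decision Problems}
More generally, let $\Y$ be a set of $N\ge3$ decisions, $\E$ a countable set of feedbacks, and $u:\Y\times\E\to[0,1]$ an efficiently computable rational reward. Typically $\Y$ and $\E$ are both exponentially large. A \emph{mixture} $p$ is a distribution on $\Y$, and $u(p,e)$ is its expected reward.

\begin{definition}[Approximation oracle]\label{def:apx}
An \emph{$\alpha$-approximation oracle with error $\delta\ge0$} receives a finitely supported distribution $w$ on $\E$ and returns a decision $y\in\Y$ with
\[
\sum_e w(e)\,u(y,e)\ \ge\ \alpha\max_{y'\in\Y}\sum_e w(e)\,u(y',e)-\delta .
\]
The choice among valid answers is arbitrary and may depend on the whole history.
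\end{definition}

\section{Online Learning and the Effective Number of Feedbacks}\label{sec:model}

Fix a horizon $T\ge4$. At iteration $t$, the learner chooses a mixture $p^t$. The adversary, who knows $p^t$ and the history, chooses a distribution $\rho^t$ on $\E$. Then $y^t\sim p^t$ and $e^t\sim\rho^t$ are drawn independently. The learner earns $u(y^t,e^t)$ and observes $e^t$, but she never observes $\rho^t$. Her \emph{$\alpha$-regret} is
\[
R^T_\alpha=\Ex\Big[\alpha\max_{y\in\Y}\sum_{t=1}^Tu(y,e^t)-\sum_{t=1}^Tu(p^t,e^t)\Big].
\]
We place no restriction on the adversary. Our bounds depend on $E^T=\{e^1,\dots,e^T\}$ and on the random variable
\[
D=\sum_{e\in\E}\bar\rho(e),\qquad\text{where }\ \bar\rho(e)=\max_{t\le T}\rho^t(e).
\]
Always $1\le D\le T$, and $D=|E^T|$ if every $\rho^t$ is a point mass. In the following cases $D$ is small even if no feedback ever repeats.
\begin{itemize}
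\item If the adversary switches among, or mixes, $j$ unknown distributions, then $D\le j$.
\item If the adversary is \emph{$\sigma$-smooth}, meaning that $\rho^t\le\nu/\sigma$ for some distribution $\nu$ and all $t$, then $D\le1/\sigma$.
\item In persuasion, suppose that the adversary controls the types of $j$ fixed receivers, while the others follow an unknown and arbitrarily correlated distribution. Then $D\le m^j$.
\end{itemize}

\section{Hardness of Achieving $\sqrt T$ Regret}\label{sec:hard}

We begin with the limits of black-box reductions. A \emph{black-box learner} accesses $u$ only by calling the oracle and by evaluating $u$ at pairs of her choice. Her computation is otherwise unrestricted.

\begin{theorem}\label{thm:hard}
For every $\alpha\in(0,1)$ there are constants $c,C,T_0>0$ with the following property. Let $R,b,T$ be positive integers with $T\ge T_0$ and $Rb\le T\le\exp(b)$. For every black-box learner that makes at most $\exp(b)$ calls and evaluations, there are a problem with $\ln N\le Cb$, an $\alpha$-approximation oracle with error $0$, and an oblivious adversary with $D\le2R$ such that
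\[
R^T_\alpha\ \ge\ c\,T^{3/4}(Rb)^{1/4}.
\]
The adversary is $\frac1{2R}$-smooth with respect to the uniform distribution on $\E$, which the learner may know.
\end{theorem}

\begin{proof}[Proof Overview]
The best decision predicts the majority of $2\ell+1$ hidden signs attached to each point. The adversary rewards a different sign in each block of iterations, so the majority always has an advantage of order $\ell^{-1/2}$. The oracle answers with decisions that use only the signs of past blocks, and these are useless in the current block. It makes up the missing value by fitting noise in the query, which it can do if blocks have length $\ell b$.
\end{proof}

Taking $R=1$ and $b=\lceil\ln^2T\rceil$ rules out $\alpha$-regret $\mathrm{poly}(D,\log N)\,T^{3/4-\Omega(1)}$ for every polynomial-time black-box reduction. The theorem does not exclude better algorithms for particular problems.

\section{An Online Scheme with Domination Oracles}\label{sec:scheme}

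\subsection{The Algorithm}

Write $\pi_s=u(p^s,e^s)$ for the reward of iteration $s$. For a \emph{margin} $\eps\in(0,1]$, let $L_\eps=\lceil36\,\eps^{-2}\ln T\rceil$, and let $\Pc_\eps$ be the set of uniform mixtures of $L_\eps$ decisions, with repetitions allowed.

\begin{definition}[Domination oracle]\label{def:dom}
Given a set $Q$ of past iterations and a margin $\eps$, a \emph{domination oracle} returns one of the following:
\begin{itemize}
\item a mixture $p\in\Pc_\eps$ such that $u(p,e^s)\ge\pi_s+\eps$ for every $s\in Q$;
\item a \emph{certificate}, that is, a distribution $w$ on $Q$ such that $\sum_{s\in Q}w_s\big(\alpha u(y,e^s)-\pi_s\big)\le2\eps+\delta$ for every $y\in\Y$.
\end{itemize}
\end{definition}

The algorithm keeps a residual $r_s\in[0,1]$ for each past iteration $s$. This is the fraction of that iteration whose regret has not yet been accounted for. Throughout, $Q=\{s:r_s>0\}$ is the current set of \emph{open} iterations.

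\medskip
\noindent\textbf{Algorithm 1.} Set $r\gets0$ and $\eps\gets\eps_0=2^{-\lceil(\log_2T)/2\rceil}$. For $t=1,\dots,T$:
\begin{enumerate}
\item If $|Q|>\eps T$, set $r\gets0$ and $\eps\gets2\eps$. We call this an \emph{overflow}.
\item Call the domination oracle on $(Q,\eps)$. If it returns a certificate $w$, set $r\gets r-\lambda w$ for the largest $\lambda$ that keeps $r\ge0$, and repeat this step.
\item Play the returned mixture as $p^t$, observe $e^t$, and set $r_t\gets1$.
\end{enumerate}

The open iterations always form the following pattern.

\begin{definition}[Ladder]
A set $I$ of iterations is an \emph{$\eps$-ladder} if $p^t\in\Pc_\eps$ for all $t\in I$, and
\[
u(p^t,e^s)\ge u(p^s,e^s)+\eps\qquad\text{for all } s<t\text{ in } I .
\]
\end{definition}

\begin{theorem}\label{thm:ledger}
Algorithm 1 calls the domination oracle at most $2T$ times. If $\bar\eps$ is its final margin, then on every run and for every $y\in\Y$,
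\[
\sum_{t=1}^T\big(\alpha u(y,e^t)-\pi_t\big)\le(6\bar\eps+\delta)\,T .
\]
If an overflow occurs at margin $\eps$, then there is an $\eps$-ladder with more than $\eps T$ elements.
\end{theorem}

\begin{proof}
The margin is a power of two and no overflow occurs at $\eps=1$, so $\eps\le1$ throughout. Each certificate closes at least one iteration for good, and exactly $T$ calls return a mixture. This gives the first claim.

Let $z_s=\alpha u(y,e^s)-\pi_s\le1$. Each iteration starts with one unit of residual, so $\sum_sz_s$ splits according to how the residuals are removed. An update in Step 2 removes mass $\lambda$ and contributes $\lambda\sum_sw_sz_s\le\lambda(2\bar\eps+\delta)$. These updates remove mass at most $T$ in total, so they contribute at most $(2\bar\eps+\delta)T$.

The remaining mass is erased at an overflow or left at the end. This happens once for each value $\eps$ of the margin, and it involves at most $\eps T+1\le2\eps T$ iterations, since $\eps_0T\ge1$. Summing over the doubling margins, this mass contributes at most $4\bar\eps T$.

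Finally, let $s<t$ both be open just before an overflow at margin $\eps$. Then no overflow has occurred since $s$ was opened, and $s$ was open when $p^t$ was chosen. By Definition~\ref{def:dom}, the set $Q$ is an $\eps$-ladder.
\end{proof}

\subsection{Ladders Are Short}

Among the iterations of a ladder that share the same feedback, the reward grows by at least $\eps$ each time. Hence every $\eps$-ladder satisfies
\begin{equation}\label{eq:count}
|I|\le(1+1/\eps)\,|E^T|\le2|E^T|/\eps .
\end{equation}
The next theorem gives a bound that remains useful when feedbacks never repeat.

\begin{theorem}\label{thm:ladder}
Fix $\eps\in(0,1]$ and let $\Lambda=\ln(T|\Pc_\eps|)$. For every learner and every adversary, with probability at least $1-2/T^2$, every $\eps$-ladder has at most $12\sqrt{\Lambda DT/\eps}$ elements.
\end{theorem}

\begin{proof}[Proof Overview]
There are too many candidate ladders for a union bound, so we compress them. We scan a ladder backwards and record a mixture only if it lowers the pointwise minimum of the recorded rewards by $\eps$ on a set of noticeable probability. This can happen only a few times. At every other iteration of the ladder, the feedback falls in an unlikely set that is determined by the short record and the current mixture. A union bound over short records shows that this is rare.
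\end{proof}

\section{Constructing a Poly-Time Domination Oracle}\label{sec:oracle}

\begin{theorem}\label{thm:dom}
A domination oracle with margin $\eps$ can be implemented in polynomial time with at most $L_\eps$ calls to an $\alpha$-approximation oracle with error $\delta$.
\end{theorem}

\begin{proof}
If $Q$ is empty, return any element of $\Pc_\eps$. Otherwise, let $\eta=\eps/18$ and give each $s\in Q$ the weight $\omega_s=1$. For $j=1,\dots,L_\eps$, normalize $\omega$ to a distribution $w$ and call the approximation oracle on the induced distribution over feedbacks. Let $y_j$ be its answer, and put
\[
g^j_s=u(y_j,e^s)-\pi_s-2\eps\in[-3,1].
\]
If $\sum_sw_sg^j_s<0$, return $w$; it is a certificate by Definition~\ref{def:apx}. Otherwise, multiply each $\omega_s$ by $1-\eta g^j_s$ and continue.

Suppose that no certificate is returned. Then $\sum_s\omega_s$ never increases, so every final weight is at most $T$. Since $\ln(1-x)\ge-x-x^2$ for $|x|\le1/2$, every $s\in Q$ satisfies
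\[
\frac1{L_\eps}\sum_jg^j_s\ \ge\ -9\eta-\frac{\ln T}{\eta L_\eps}\ \ge\ -\eps .
\]
Thus the uniform mixture $p$ of $y_1,\dots,y_{L_\eps}$ has $u(p,e^s)\ge\pi_s+\eps$ for all $s\in Q$, and we return it.
\end{proof}

\section{A Poly-Time No-$\alpha$-Regret Algorithm from Any Approximation Algorithm}\label{sec:main}

\subsection{The General Reduction}

\begin{theorem}[Main theorem]\label{thm:main}
Given any $\alpha$-approximation oracle with error $\delta$, Algorithm 1 runs in polynomial time and makes $O(T^2\log T)$ oracle calls. Against every adversary, its $\alpha$-regret satisfies
\[
R^T_\alpha\ \le\ \min\Big\{72\,T^{4/5}\big(\Ex[D]\,\ln N\,\ln T\big)^{1/5},\ \ 17\sqrt{T\,\Ex|E^T|}\Big\}+\delta T+2 .
\]
\end{theorem}

\begin{proof}
We have $T^{-1/2}/2\le\eps_0\le T^{-1/2}$, so Theorems~\ref{thm:ledger} and~\ref{thm:dom} give the number of calls. All numbers have polynomial length. Indeed, a certificate can be scaled to an integer vector of polynomial length, and an update of $r$ then multiplies the common denominator of the residuals by one entry of that vector.

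For $\eps\in(0,1]$, we have $\Lambda\le\ln T+L_\eps\ln N\le38\,\eps^{-2}\ln N\ln T$. There are at most $T$ possible margins, so with probability at least $1-2/T$ the conclusion of Theorem~\ref{thm:ladder} holds for all of them. On this event, an overflow at margin $\eps$ implies
\[
\eps T<12\sqrt{38\,\eps^{-3}DT\ln N\ln T},\qquad\text{and hence}\qquad\eps<6\,\big(D\ln N\ln T/T\big)^{1/5}.
\]
The final margin is either $\eps_0$ or twice a margin that overflowed. Therefore $\bar\eps\le12(D\ln N\ln T/T)^{1/5}$. In the same way, \eqref{eq:count} gives $\bar\eps\le2\sqrt{2|E^T|/T}$ on every run. Substitute these bounds in Theorem~\ref{thm:ledger} and apply Jensen's inequality. The exceptional event contributes at most $2$.
\end{proof}

A randomized approximation algorithm that succeeds with probability $1/2$ can be used as well. Repeating each call $O(\log T)$ times and keeping the best answer adds $O(1)$ to the regret.

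\paragraph{Other Benchmarks}
The proofs use only two facts about the benchmark $v=\alpha u(y,\cdot)$: that $v\le1$, and that the oracle's answer to $w$ has value at least $\sum_ew(e)v(e)-\delta$. So Theorem~\ref{thm:main} bounds the regret against any family $\mathcal V$ of functions with these properties, where $N$ counts only the oracle's possible outputs. This covers cost minimization with ratio $\alpha>1$, by taking $u=1-\mathrm{cost}$ and $v=1-\alpha\cdot\mathrm{cost}$. It also covers bicriteria and improper algorithms.

For instance, a polynomial-time agnostic PAC learner with accuracy $\delta$ is such an oracle, with $\ln N=\mathrm{poly}(1/\delta)$. Also, $\sigma$-smooth covariates with arbitrary binary labels have $D\le2/\sigma$. Taking $\delta$ to be a small negative power of $T$ turns every such learner, proper or not, into a polynomial-time smoothed online learner with regret $T^{1-\Omega(1)}$.

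\subsection{Multi-Receiver Online Bayesian Persuasion}

Castiglioni et al.\ \cite{CMCG} derive online hardness from offline hardness. Once $|E^T|$ is replaced by $D$, offline hardness is the only obstacle.

\begin{theorem}\label{thm:pers}
For every family of persuasion instances and every $\alpha\in(0,1]$, the following are equivalent.
\begin{enumerate}
\item[(a)] There is a randomized algorithm that, given an explicit distribution over type profiles and $\delta\in(0,1]$, runs in time polynomial in the input size and $1/\delta$, and returns a scheme in $\Phi$ whose value is at least $\alpha\,\mathrm{OPT}-\delta$ with probability at least $1/2$.
\item[(b)] For some $c>0$, there is a polynomial-time online algorithm whose $\alpha$-regret relative to $\Phi$, against every adversary, is at most $T^{1-c}$ times a polynomial in the instance size and $\Ex[D]$.
\end{enumerate}
When they hold, $\alpha$-regret $O\big(T^{4/5}((n+d)^2\,\Ex[D]\log T)^{1/5}\big)$ is achievable in polynomial time.
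\end{theorem}

\begin{proof}
Assume (a), and let $\Y$ be the set of vertices of $\Phi$. By linearity, $\Y$ contains a best scheme in hindsight. Apart from nonnegativity, $\Phi$ has at most $nm2^m+d=O(n+d)$ constraints, and it has at most $d\,2^{mn}$ variables. So a vertex has $O(n+d)$ nonzero entries, and it is determined by their positions and by the tight constraints in \eqref{eq:pers}. Hence $\ln N=O((n+d)^2)$.

Given the output $\phi$ of the offline algorithm, we maximize the same objective over the schemes in $\Phi$ whose support lies in that of $\phi$. This is a linear program of polynomial size over a face of $\Phi$, so it yields a vertex of $\Phi$ that is at least as good as $\phi$. Theorem~\ref{thm:main} with $\delta=1/T$ now gives (b) and the stated bound.

Assume (b). Feed the online algorithm i.i.d.\ profiles from the given distribution, so that $D=1$, and output the average of its schemes. For a polynomially large $T$, the expected value of the output is at least $\alpha\,\mathrm{OPT}-\delta/2$. Values lie in $[0,1]$, so the value is at least $\alpha\,\mathrm{OPT}-\delta$ with probability at least $\delta/4$. The best of $O(1/\delta)$ independent runs satisfies (a).
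\end{proof}

For example, Theorems 4 and 6 of \cite{CMCG} establish (a) with $\alpha=1-1/\mathrm e$ for submodular utilities.

\subsection{A Tight Bound for Signed Oracles}

Let $\mathcal V$ be a family of benchmarks $v:\E\to[0,1]$. A \emph{signed oracle} for $\mathcal V$ receives finitely many real weights $w(e)$, possibly negative, and returns $y\in\Y$ with $\sum_ew(e)u(y,e)\ge\sum_ew(e)v(e)$ for all $v\in\mathcal V$. Improper empirical risk minimization for binary classification is an example, because a negative weight amounts to a flipped label. For such oracles and constant $D$, the upper and lower bounds agree up to logarithmic factors in $T$.

\begin{theorem}\label{thm:signed}
Given a signed oracle for $\mathcal V$, there is a polynomial-time algorithm whose regret against $\mathcal V$ is
\[
O\big(\Ex[D]\,T^{3/4}\log^{1/4}(NT)\log T\big).
\]
Moreover, the lower bound of Theorem~\ref{thm:hard} also holds for signed oracles and regret against $\mathcal V$.
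\end{theorem}

\appendix

\section{Proofs Omitted from Section~\ref{sec:hard}}\label{app:hard}

For a real vector $W$, let $K(W)=\min\{\|W'\|_1+\sqrt b\,\|W''\|_2:\ W=W'+W''\}$. We use the following theorem of Montgomery-Smith \cite{MS}. There is a universal constant $C_0\ge1$ such that, for every $W$ and $b>0$, a vector $\xi$ of independent uniform signs satisfies
\begin{equation}\label{eq:ms}
\Pr\big[\langle W,\xi\rangle\ge K(W)/C_0\big]\ \ge\ \exp(-C_0b)/C_0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We build a random problem and bound the expected regret. Some realization then attains the bound.

\paragraph{Construction}
Let $\ell=\lceil\sqrt{T/(Rb)}\rceil\le2\sqrt{T/(Rb)}$. Let $X=[R]\times[H]$, where $H$ is a large integer chosen below, and let $\E=X\times\{\pm1\}$. Each $x\in X$ carries independent uniform signs $g_1(x),\dots,g_{2\ell+1}(x)$, whose majority is $\Maj(x)$.

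Divide time into blocks of length $\ell b$, indexed by the pairs $\beta=(r,j)\in[R]\times[\ell]$ in lexicographic order. Since $R\ell^2b\ge T$, the blocks cover all iterations. In block $(r,j)$, the adversary draws $x$ uniformly from $\{r\}\times[H]$ and outputs $(x,g_j(x))$. Each of the $2RH$ feedbacks has probability at most $1/H$. This gives the smoothness claim and $D\le2R$.

Let $G_\beta$ consist of the signs of all earlier blocks, namely $g_j(x)$ for $(r,j)<\beta$ and $x\in\{r\}\times[H]$. Put $h_\beta(x)=\Ex[\Maj(x)\mid G_\beta]$. Let $q=\lfloor\exp(b)\rfloor$ and $J=\lceil2bC_0\exp(C_0b)\rceil$, and draw independent uniform functions $\xi_{i,k}:X\to\{\pm1\}$ for $i\in[q]$ and $k\in[J]$. With $a'=\alpha(1-\alpha)/8$ and $a=a'/(3C_0)$, define the \emph{special} decisions by
\[
u\big(y^\star,(x,z)\big)=\tfrac12+az\,\Maj(x),\qquad
u\big(y_{\beta,i,k},(x,z)\big)=\tfrac\alpha2+\alpha az\,h_\beta(x)+a'z\,\xi_{i,k}(x).
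\]
There are $N_0=1+R\ell qJ=\exp(O(b))$ of them. Place them by a uniformly random injection in a set $\Y$ of size $N=\lceil\exp(3b)\rceil N_0$, and give all other decisions reward $0$. All rewards lie in $[0,1]$. Since $3a'\le(1-\alpha)/2$, the decision $y^\star$ is optimal for every feedback.

Suppose that the $i$-th oracle call has input $w$, and that the next iteration to be played lies in block $\beta$. Put $W(x)=w(x,+1)-w(x,-1)$, and let $k$ maximize $\langle W,\xi_{i,k}\rangle$. The oracle returns $y_{\beta,i,k}$ if
\begin{equation}\label{eq:valid}
a'\langle W,\xi_{i,k}\rangle\ \ge\ \alpha a\,\langle W,\Maj-h_\beta\rangle,
\end{equation}
and it returns $y^\star$ otherwise. Condition \eqref{eq:valid} says exactly that $y_{\beta,i,k}$ has at least $\alpha$ times the value of $y^\star$. So the oracle is always valid.

\paragraph{The Best Decision Stays Hidden}
Consider the \emph{ideal} run, in which the oracle always returns $y_{\beta,i,k}$ and every decision not yet returned evaluates to $0$. It agrees with the real run until either \eqref{eq:valid} fails, or the learner evaluates or plays a special decision that has not been returned.

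Given the learner's view in the ideal run, the unreturned special decisions are placed uniformly among the unreturned elements of $\Y$. So the second event has probability at most $(q+T)N_0/(N-q)=O(1/T)$.

For the first event, consider the $i$-th call of the ideal run, made in block $\beta=(r,j)$. Condition on the learner's coins, the injection, $G_\beta$, the functions $\xi_{i',k}$ with $i'<i$, and the feedbacks so far. These determine $W$. Beyond $G_\beta$, they reveal only $g_j(x)$ for at most $\ell b$ points $x$. All other signs, and the functions $\xi_{i,k}$, remain independent and uniform.

Let $h(x)$ be the conditional mean of $\Maj(x)$. Revealing $g_j(x)$ changes this mean by the conditional probability that the other $2\ell$ signs tie. At least $\ell$ of them are unknown, so the change is at most $\ell^{-1/2}$. Hence $\|h-h_\beta\|_\infty\le1$ and $\|h-h_\beta\|_2\le\sqrt b$, which gives
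\[
\langle W,h-h_\beta\rangle\le K(W).
\]
Let $W=W'+W''$ attain $K(W)$. We have $\langle W',\Maj-h\rangle\le2\|W'\|_1$. By Hoeffding's inequality, $\langle W'',\Maj-h\rangle\le2\sqrt b\,\|W''\|_2$ except with probability $\exp(-2b)$. Together these bounds give $\langle W,\Maj-h_\beta\rangle\le3K(W)$.

By \eqref{eq:ms} and the choice of $J$, we also have $\max_k\langle W,\xi_{i,k}\rangle\ge K(W)/C_0$ except with probability $\exp(-2b)$. Since $a=a'/(3C_0)$, the last two bounds imply \eqref{eq:valid}. Over all calls, the failure probability is at most $2q\exp(-2b)\le2/T$.

\paragraph{The Regret}
Fix a block $\beta=(r,j)$. The mean reward of a special decision in this block is an average of $H$ independent variables in $[0,1]$. For $y_{\beta',i,k}$ with $\beta'\le\beta$, each has expectation $\alpha/2$, because $g_j(x)$ is independent of $h_{\beta'}(x)$ and $\xi_{i,k}(x)$. For $y^\star$, each has expectation
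\[
\tfrac12+a\,\Ex[g_j(x)\Maj(x)]=\tfrac12+a\binom{2\ell}{\ell}4^{-\ell}\ \ge\ \tfrac12+\frac a{2\sqrt\ell}.
\]
The number of these averages does not depend on $H$. We can therefore choose $H$ so that, with probability at least $1-1/T$, all of them are within $1/T$ of their expectations.

Given the problem, $e^t$ is independent of $y^t$. Thus $R^T_\alpha$ is at least the expectation of
\[
\sum_{t=1}^T\sum_e\rho^t(e)\big(\alpha u(y^\star,e)-u(y^t,e)\big).
\]
With probability $1-O(1/T)$, the real run is ideal and all the averages are accurate. Each $y^t$ then either has reward $0$ or is some $y_{\beta',i,k}$ with $\beta'$ at most the current block. So each of the $T$ terms is at least $\alpha a/(2\sqrt\ell)-2/T$. Each term is always at least $-1$. Therefore
\[
R^T_\alpha\ \ge\ \frac{\alpha aT}{2\sqrt\ell}-O(1)\ \ge\ \frac{\alpha a}{2\sqrt2}\,T^{3/4}(Rb)^{1/4}-O(1),
\]
which proves the theorem for $T\ge T_0$.
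\end{proof}

\section{Proofs Omitted from Section~\ref{sec:scheme}}

\begin{proof}[Proof of Theorem~\ref{thm:ladder}]
A \emph{record} is a set $Z$ of at most $T$ pairs $(t',p)\in[T]\times\Pc_\eps$. For a record $Z$ and an iteration $t$, define
\[
U^Z_t(e)=\min\Big(\{2\}\cup\{u(p,e):(t',p)\in Z,\ t'>t\}\Big),\qquad
B^Z_t=\{e:\ u(p^t,e)\le U^Z_t(e)-\eps\}.
\]

\paragraph{Concentration}
Fix a record $Z$ and a number $\gamma\in\{1/T,2/T,\dots,1\}$. Let $X_t$ be the indicator that $e^t\in B^Z_t$ and $\rho^t(B^Z_t)\le\gamma$. Since $Z$ is fixed, both $B^Z_t$ and $\rho^t$ are determined before $e^t$ is drawn. So $X_t$ has conditional mean at most $\gamma$, and $\Ex\exp(\sum_tX_t)\le\exp(2\gamma T)$. By Markov's inequality,
\begin{equation}\label{eq:conc}
\sum_{t=1}^TX_t\le2\gamma T+(|Z|+4)\Lambda
\end{equation}
fails with probability at most $\exp(-(|Z|+4)\Lambda)$. There are at most $\exp(k\Lambda)$ records of size $k$. Hence \eqref{eq:conc} holds for all $Z$ and $\gamma$ simultaneously, except with probability $T(T+1)\exp(-4\Lambda)\le2/T^2$. We assume this from now on, so $Z$ and $\gamma$ may be chosen in hindsight.

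\paragraph{Compression}
Let $I$ be an $\eps$-ladder, and fix $\gamma$. Start with $Z=\varnothing$ and scan $I$ in decreasing order. At $t$, add $(t,p^t)$ to $Z$ if $\rho^t(B^Z_t)>\gamma$. The set $B^Z_t$ depends only on pairs with times after $t$, so it does not change once the scan reaches $t$.

Let $U(e)$ be the minimum of $2$ and the rewards at $e$ of the mixtures added so far. The potential $\sum_e\bar\rho(e)U(e)$ starts at $2D$ and stays nonnegative. Adding $(t,p^t)$ lowers $U$ by at least $\eps$ on $B^Z_t$, and $\bar\rho(B^Z_t)\ge\rho^t(B^Z_t)>\gamma$. Therefore $|Z|\le2D/(\eps\gamma)$.

By the ladder property, $e^t\in B^Z_t$ for every $t\in I$. So $X_t=1$ for every $t\in I$ that was not added. Using \eqref{eq:conc} and $\Lambda\ge1$,
\[
|I|\ \le\ |Z|+2\gamma T+(|Z|+4)\Lambda\ \le\ 2\gamma T+\frac{4\Lambda D}{\eps\gamma}+4\Lambda .
\]
Let $x=\sqrt{\Lambda DT/\eps}\ge1$. If $x\ge T$, there is nothing to prove. Otherwise, take $\gamma=\lceil x\rceil/T$ and note that $\Lambda\le x^2/T\le x$. Each of the three terms is then at most $4x$.
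\end{proof}

\section{Proofs Omitted from Section~\ref{sec:main}}

\begin{proof}[Proof of Theorem~\ref{thm:signed}]
For the lower bound, use the construction of Appendix~\ref{app:hard} with $\alpha=1$, $a'=1/8$, and $\mathcal V=\{u(y^\star,\cdot)\}$. Condition \eqref{eq:valid} is then exactly validity for signed weights. The assumption $\alpha<1$ served only to make $y^\star$ optimal in $\Y$, which is no longer needed. The rest of that proof allows an arbitrary real vector $W$.

\paragraph{The Algorithm}
For the upper bound, we use proximal steps solved by the Frank--Wolfe method. Identify a mixture $p$ with the function $u(p,\cdot)$. Let $\Gamma=\ln(2NT)$; the claim is trivial unless $\Gamma\le T/4$. Let $B=\lceil\sqrt{T\Gamma}\rceil$, $M=\lfloor T/B\rfloor$, and $\eta=\lceil\sqrt M\rceil$. Split time into blocks $I_1,\dots,I_M$ of length $B$. The leftover iterations cost at most $B$. Write $\|g\|_j^2=\sum_{s\le jB}g(e^s)^2$.

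We play $p_j$ throughout block $j$, where $p_1$ is arbitrary. After the block, we consider
\[
F(p)=\sum_{s\in I_j}p(e^s)-\frac1{2\eta}\|p-p_j\|_j^2 .
\]
Starting at $p=p_j$, call the oracle on the gradient of $F$ and obtain $y$. If $\langle\nabla F(p),y-p\rangle\le1$, stop and set $p_{j+1}=p$. Otherwise, move to $p+\frac\eta T(y-p)$ and repeat. Each move increases $F$ by at least $\eta/(2T)$. Since $F(p_j)\ge0$ and $F\le B$, there are at most $2BT/\eta$ moves.

Put $\Delta_j=p_{j+1}-p_j$. The stopping rule gives $\langle\nabla F(p_{j+1}),v-p_{j+1}\rangle\le1$ for every $v\in\mathcal V$, that is,
\[
\sum_{s\in I_j}(v-p_{j+1})(e^s)\le1+\frac1{2\eta}\Big(\|v-p_j\|_j^2-\|v-p_{j+1}\|_j^2-\|\Delta_j\|_j^2\Big).
\]
Sum over $j$, using $\|v-p_j\|_j^2\le\|v-p_j\|_{j-1}^2+B$. The regret is at most
\begin{equation}\label{eq:prox}
B+M+\frac T{2\eta}+\sum_{j=1}^M\Big(\sum_{s\in I_j}\Delta_j(e^s)-\frac{\|\Delta_j\|_j^2}{2\eta}\Big).
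\end{equation}

\paragraph{Passing to Conditional Means}
By the Azuma--Hoeffding inequality and a union bound, the following hold for all $j$ and all $y,y'\in\Y$ with probability at least $1-1/T$:
\begin{itemize}
\item $\sum_{s\in I_j}u(y,e^s)$ is within $\sqrt{B\Gamma}$ of the sum of its conditional means;
\item $\sum_{s\le jB}u(y,e^s)u(y',e^s)$ is within $\sqrt{T\Gamma}$ of the sum of its conditional means.
\end{itemize}
The function $\Delta_j$ is a linear combination of the functions $u(y,\cdot)$ whose coefficients have total absolute value at most $2$. Let $a_j=\sum_{s\in I_j}\rho^s$ and $A_j=\sum_{i\le j}a_i$. Then the $j$-th summand in \eqref{eq:prox} is at most
\[
\sum_e\Big(a_j(e)\Delta_j(e)-\frac{A_j(e)\Delta_j(e)^2}{2\eta}\Big)+2\sqrt{B\Gamma}+\frac{2\sqrt{T\Gamma}}\eta .
\]
The sum over $e$ is at most $\frac\eta2\sum_ea_j(e)^2/A_j(e)$, with $0/0=0$.

We finish with a potential argument as in \cite{XFBJK}. Fix $e$ and let $\bar a=B\bar\rho(e)$, so that $a_j(e)\le\bar a$ for all $j$. The terms $a_j(e)^2/A_j(e)$ with $A_j(e)\le\bar a$ sum to at most $\bar a$. The next term is at most $\bar a$, and each later one is at most $\bar a\ln(A_j(e)/A_{j-1}(e))$. Summing over $e$ gives $\sum_{j,e}a_j(e)^2/A_j(e)\le BD(2+\ln M)$. The expected regret is therefore at most
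\[
1+B+M+\frac T{2\eta}+\frac{\eta B\,\Ex[D]\,(2+\ln M)}2+2M\sqrt{B\Gamma}+\frac{2M\sqrt{T\Gamma}}\eta
=O\big(\Ex[D]\,T^{3/4}\Gamma^{1/4}\log T\big).\qedhere
\]
\end{proof}

\end{document}
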